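\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Free Boundary for Reflected Backward Parabolic\\
Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The obstacle problem for super-parabolic backward stochastic partial
differential equations is studied in any dimension. The coefficients are
measurable in time and are Lipschitz functionals of the past of a factor
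process. For every time and every path, the solution is $C^{1,1}$ in space,
and the free boundary is a $C^{1,\alpha}$ hypersurface near each point where
the running cost is positive and the contact set is thick. An example with a
corner shows that the uniform norm of the path cannot be replaced by any
H\"older norm. The proof rests on a boundary Harnack inequality on path space,
which also gives H\"older continuous normal derivatives in the linear
Dirichlet problem.
\end{abstract}

{\bf Abbreviated Title.} On the free boundary for BSPDEs

\section{Introduction}

This paper concerns the obstacle problem for backward stochastic partial
differential equations (BSPDEs),
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&dp=-\big[a^{ij}D_{ij}p+b^iD_ip+\sigma^{ik}D_iq^k-f\big]dt-d\mathcal R+q^kdW^k_t,
\quad (t,x)\in[0,T]\times\R^d,\\
&p\ge0,\qquad d\mathcal R\ge 0,\qquad p\,d\mathcal R=0,\qquad p(T,x)=\phi(x).
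\end{aligned}\right.
\end{equation}
Here $W$ is a Wiener process, the data $a,b,\sigma,f,\phi$ are random, and the
adapted fields $p,q,\mathcal R$ are unknown. An obstacle which is a
sufficiently smooth It\^o field is reduced to zero by subtraction. On the
random set $\{p>0\}$ the pair $(p,q)$ solves a linear BSPDE with zero
Dirichlet data. The boundary of this set is the \emph{free boundary}.

Eq.\eqref{eq:main} is the dynamic programming equation for the optimal
stopping of a diffusion with random coefficients, and the optimal rule is to
stop at the free boundary. Sobolev solutions were constructed by
Chang-Pang-Yong \cite{CPY}, Yang-Tang \cite{YT} and Qiu-Wei \cite{QW}. For
viscosity solutions of path-dependent obstacle problems see Ekren \cite{Ek}.
In \cite{YT} the stochastic free boundary is defined under monotonicity
assumptions. We know of no earlier result on its differentiability.

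Boundary behaviour is delicate for BSPDEs even in a given smooth domain.
Du-Tang \cite{DT09} identified the derivatives of $p$ on the boundary as the
main difficulty, and worked in weighted spaces which allow these derivatives
to blow up. An unweighted $H^2$ theory followed in \cite{DT12}, while the
$L^p$ and Schauder theories of \cite{DQT,TW,LTY} concern equations without
boundary. For deterministic equations, the basic fact about free boundaries is
Caffarelli's theorem \cite{Ca77}: the free boundary is a regular hypersurface
near every point where the contact set is thick (see also \cite{Ca98,CPS}).
Probabilistic proofs are known for Lipschitz regularity under structural
conditions \cite{DS} and for $C^1$ regularity in one dimension \cite{DL}. The
degenerate Kolmogorov operator has been treated only recently, by Bowman
\cite{Bo}, Nystr\"om \cite{Ny} and Jeon-Kim-Oh \cite{JKO}. All these free
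boundary results concern finite-dimensional Markov problems.

We prove Caffarelli's theorem for Eq.\eqref{eq:main}. No monotonicity,
convexity, continuity in time or finite-dimensional Markov structure is
assumed. The data may depend on the whole past of a factor process, in a way
that is Lipschitz for the uniform norm. The theorem becomes false if that norm
is replaced by a H\"older norm of any positive exponent. We also prove the
optimal $C^{1,1}$ bound for $p$, which needs no regularity in $\omega$, and we
obtain the normal derivative on the boundary for the linear Dirichlet problem.

The state of the problem contains a path, and the equation does not smooth in
this variable. Thus neither the interior Harnack inequality nor the usual
classification of blow-ups is available. In place of blow-ups we use the
Gittins index (see Whittle \cite{Wh} and El Karoui-Karatzas \cite{EK}), which
is semiconvex in $x$. It yields a Lipschitz graph, above which the expected
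time to stop is comparable to the height. We then pass from Lipschitz to
$C^{1,\alpha}$ by a boundary Harnack inequality for the derivatives of the
solution, a strategy due to Athanasopoulos-Caffarelli \cite{AC}. The
inequality itself has to be proved on path space. Its iteration scheme is that
of Krylov's boundary estimate \cite{Kr83}, but the interior Harnack inequality
is replaced by an estimate for two processes driven by the same noise.

Section 2 contains the statements and two lemmas on stochastic flows. The
$C^{1,1}$ bound is proved in Section 3, and the Lipschitz graph is constructed
in Section 4. Section 5 is devoted to the boundary Harnack inequality. The
main theorem is proved in Section 6, and the counterexample is given in
Section 7.

\section{Main results}

Fix $T>0$, $K,L\ge1$ and $\kappa\in(0,1)$. A \emph{state} is a triple
$z=(t,y,x)$, where $t\in[0,T]$, $x\in\R^d$, and $y\in C([0,T];\R^l)$ is
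constant on $[t,T]$. We put
\begin{gather*}
|z-z'|=\max\big\{|t-t'|^{1/2},\ \sup|y-y'|,\ |x-x'|\big\},\qquad
z+h=(t,y,x+h),\\
Q_r(z)=\{z':\ t'\ge t,\ |z'-z|\le r\}.
\end{gather*}
The symbol $D$ denotes differentiation in $x$. We write $x=(\hat x,x^d)$ and
$e=(0,\dots,0,1)$.

\begin{ass}\label{a1}
The functions $a,b,\sigma,f$ of $z$ and $\beta,\gamma$ of $(t,y)$ are Borel
and bounded by $K$. The matrix $a$ is symmetric and satisfies the
super-parabolic condition $2a-\sigma\sigma^*\ge\kappa I$. The function $\phi$,
defined on the states with $t=T$, is nonnegative.
\end{ass}

\begin{ass}\label{a2}
The functions $a,b,\sigma,f,\phi$ are $C^{1,1}$ in $x$, with first and second
derivatives bounded by $K$.
\end{ass}

\begin{ass}\label{a3}
All these functions, including $\beta$ and $\gamma$, are Lipschitz in $y$ for
the uniform norm, with constant $L$.
\end{ass}

Let $W$ and $B$ be independent Wiener processes of dimensions $d_1$ and $d$,
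and let $\theta=(2a-\sigma\sigma^*)^{1/2}$. The process
$Z_s=Z^z_s=(s,Y_{\cdot\wedge s},X_s)$, $t\le s\le T$, is defined by $Z_t=z$
and
\begin{align*}
dY_s&=\beta(s,Y_{\cdot\wedge s})\,ds+\gamma(s,Y_{\cdot\wedge s})\,dW_s,\\
dX_s&=b(Z_s)\,ds+\sigma(Z_s)\,dW_s+\theta(Z_s)\,dB_s .
\end{align*}
Stopping times take values in $[t,T]$ and refer to the filtration
$\{\mathscr G_s\}$ generated by the increments of $(W,B)$ after time $t$. Set
\[
J(z,\tau)=E\Big[\phi(Z_T)\one_{\tau=T}-\int_t^\tau f(Z_s)\,ds\Big],\qquad
u(z)=\sup_\tau J(z,\tau).
\]

The random data in Eq.\eqref{eq:main} are obtained by starting the factor $Y$
at time zero and substituting $y=Y_{\cdot\wedge t}$. The factor may be $W$
itself or may be degenerate, and the data may involve its averages, delayed
values and running maxima. By the \emph{solution} of Eq.\eqref{eq:main} we
mean the value field
\[
p(t,x)=u(t,Y_{\cdot\wedge t},x).
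\]
For square-integrable data this is the strong solution of \cite{YT}, but we
shall not use that fact. Statements about $u$ hold for $p$ at all
$(\omega,t)$ simultaneously.

We use the following standard facts about optimal stopping (see
\cite{El,Kr80}). The function $u$ is continuous, nonnegative, and Lipschitz in
$(y,x)$ uniformly in $t$. The process $u(Z_s)-\int_t^sf(Z_r)dr$ is a
supermartingale, and it is a martingale up to the optimal time
\[
\tau^z=\inf\{s\ge t:\ u(Z_s)=0\}\wedge T .
\]
This remains true in any larger filtration in which $(W,B)$ is a Wiener
process. We put $m(z)=E[\tau^z-t]$. Since
$u(Z_{\tau\wedge\tau^z})\le u(Z_\tau)$ and the coefficients are bounded, every
stopping time satisfies
\begin{equation}\label{eq:basic}
|u(z)-Eu(Z_\tau)|\le KE[\tau-t],\qquad
E\sup_{s\le\tau}|Z_s-z|^2\le CE[\tau-t].
\end{equation}

For $t<T$ define the \emph{index}
\[
G(z)=\sup\Big\{\frac{J(z,\tau)}{E[\tau-t]}:\ E[\tau-t]>0\Big\}.
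\]
It is finite by \eqref{eq:basic}, and $\{u>0\}=\{G>0\}$. By Lemma
\ref{lem:flow} below it is semiconvex in $x$. We denote its subdifferential in
$x$ by $\partial G$.

\begin{defn}
A state $z_0=(t_0,y_0,x_0)$ with $t_0<T$ is a \emph{free boundary point} if
$x_0\in\partial\{x:u(t_0,y_0,x)>0\}$. The contact set is \emph{thick} at $z_0$
if there are $\delta\in(0,1)$, numbers $r_j\downarrow0$ and vectors $h_j$ with
$|h_j|\le r_j$ such that $u=0$ on $Q_{\delta r_j}(z_0+h_j)$.
\end{defn}

The main theorem reads as follows.

\begin{thm}\label{thm:main}
Let Assumptions \ref{a1}--\ref{a3} hold, let $z_0$ be a free boundary point,
and let $f\ge\kappa$ near $z_0$. The following statements are equivalent.
\begin{enumerate}
\item[\emph{(a)}] The contact set is thick at $z_0$.
\item[\emph{(b)}] $0\notin\partial G(z_0)$.
\item[\emph{(c)}] After a rotation of $\R^d$, there are a function
$g(t,y,\hat x)$ and constants $C$ and $\alpha\in(0,1)$ such that, for all
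states $z,z'$ near $z_0$,
\begin{gather}
C^{-1}(x^d-g)_+^2\le u(z)\le C(x^d-g)_+^2,\qquad
|g(z)-g(z')|\le C|z-z'|,\label{eq:c1}\\
Dg\ \text{exists and}\ \ |Dg(z)-Dg(z')|\le C|z-z'|^\alpha.\label{eq:c2}
\end{gather}
\end{enumerate}
\end{thm}

Thus the free boundary is a $C^{1,\alpha}$ hypersurface whose normal is
H\"older continuous jointly in time, path and space. The constants in (c) may
depend on $z_0$. The proof uses the following bound, which is optimal in view
of \eqref{eq:c1}.

\begin{thm}\label{thm:c11}
Under Assumptions \ref{a1}--\ref{a3}, $u$ is $C^{1,1}$ in $x$ and
$|Du|+|D^2u|\le C(d,d_1,K,\kappa,T)$.
\end{thm}

The dependence on the noise cannot be much rougher in Theorem \ref{thm:main}.

\begin{thm}\label{thm:corner}
Let $d=2$, $d_1=l=1$, $a=\frac12I$, $b=0$, $\sigma=0$, $\beta=0$ and $f=1$.
There are $T>0$, a convex function $\varphi\ge0$ with bounded first and second
derivatives, and a deterministic $\gamma\in\bigcap_{n<\infty}L^n(0,T)$, with
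the following property. For $\phi(y,x)=\varphi(x^1+y(T),x^2)$, the contact set
at $t=0$, $y=0$ is $\{x^2\le g_0(x^1)\}$, where
\[
g_0(0)-|x^1|\le g_0(x^1)\le g_0(0)-\tfrac12|x^1| ,
\]
and the contact set is thick at the corner $(0,g_0(0))$. Moreover,
$Y_T=\int_0^T\gamma\,dW$ is a bounded linear functional of
$W\in C^\eps[0,T]$ for every $\eps\in(0,\frac12)$.
\end{thm}

Two corollaries are proved in Section 6. The first says that the points
covered by Theorem \ref{thm:main} are the rule. The second concerns the linear
Dirichlet problem.

\begin{cor}\label{cor:generic}
Let Assumptions \ref{a1}--\ref{a3} hold with $f\ge\kappa$, and fix $t<T$ and
$y$. For almost every $\lambda>0$, the free boundary at $(t,y)$ for the cost
$f+\lambda$ satisfies \emph{(c)} outside a closed set of locally finite
$\mathcal H^{d-2}$ measure. This set is empty if $d=1$.
\end{cor}

\begin{cor}\label{cor:dir}
Let $a,b,\sigma,\beta,\gamma$ satisfy Assumptions \ref{a1}--\ref{a3}, and let
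$\mathcal D$ be a bounded $C^2$ domain. Let $F$ and $\phi$ be bounded Borel
functions, Lipschitz in $(y,x)$ uniformly in $t$, with $\phi=0$ on
$\partial\mathcal D$. Let
\[
v(z)=E\Big[\phi(Z_T)\one_{\tau=T}+\int_t^\tau F(Z_s)ds\Big],\qquad
\tau=\inf\{s:X_s\notin\mathcal D\}\wedge T,
\]
be the solution of the Dirichlet problem. Then the normal derivative of $v$
exists at every state with $t<T$ and $x\in\partial\mathcal D$, and it is
locally H\"older continuous on the set of these states.
\end{cor}

\begin{rmk}
Condition (b) is often easy to check. Suppose that $a,b,\sigma$ do not depend
on $x^d$, that $D_df\le0\le D_d\phi$, and that $D_df\le-c<0$ near $z_0$. If
$\vs$ is the exit time from a small cylinder, then
$E[\tau-t]\le CE[\tau\wedge\vs-t]$ by \eqref{eq:basic}. It follows that
$G(z_0-se)\le G(z_0)-c's$ for small $s>0$, which gives (b).
\end{rmk}

\begin{rmk}
The constant in Theorem \ref{thm:c11} does not involve $L$, so the bound
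extends to bounded data that are merely predictable. Indeed, as functions of
$x$, the data allowed by Assumptions \ref{a1} and \ref{a2} with $\phi\le K$
form a convex set which is compact for locally uniform convergence.
Predictable data are therefore limits in measure of finite convex combinations
whose weights are piecewise constant in time and Lipschitz in finitely many
past values of $W$. The value fields converge in $L^1(\Omega)$ for each
$(t,x)$, and the bounds on first and second differences pass to the limit.
\end{rmk}

We close the section with two lemmas. The point of the first is the factor
$E[\tau-t]$.

\begin{lem}\label{lem:flow}
For $T'<T$ there is $C_0$ such that, for all states $z,z'$ with the same time
$t\le T'$ and all stopping times $\tau$,
\begin{gather}
|J(z,\tau)-J(z',\tau)|\le C_0|z-z'|\,E[\tau-t],\label{eq:lip}\\
x\mapsto J(z,\tau)+C_0|x|^2E[\tau-t]\quad\text{is convex},\label{eq:sc}\\
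E|DX_\tau-I|^2+E\int_t^\tau|DX_s|\,ds\le C_0E[\tau-t].\label{eq:jac}
\end{gather}
\end{lem}

\begin{proof}
Let $X^\pm$ correspond to $z\pm h$, and let $V$ be one of the processes
\[
\frac{(Y-Y',X-X')}{|z-z'|},\qquad
\Big(\frac{X^+-X}{|h|},\frac{X^--X}{|h|},\frac{X^++X^--2X}{|h|^2}\Big),
\qquad DX .
\]
Let $\vs$ be the first time when $|V_s-V_t|=1$, and $\vs=\infty$ if there is
none. We have $|V_t|\le C$, and the It\^o coefficients of $V$ are bounded by
$C$ up to $\vs$. Hence
\[
P(\vs\le\tau)\le E|V_{\vs\wedge\tau}-V_t|^2\le CE[\tau-t].
\]
The usual moment estimates, applied from time $\vs$, give
$E[\sup_{s\le T}|V_s|^2\,|\,\mathscr G_\vs]\le C$ on $\{\vs\le T\}$. Therefore
\[
E\Big[(\tau-t)\big(1+\sup_{s\le\tau}|V_s|^2\big)\Big]\le CE[\tau-t].
\]
Since $\one_{\tau=T}\le(\tau-t)/(T-T')$, the three choices of $V$ give the
three assertions.
\end{proof}

\begin{lem}\label{lem:tube}
For $\eps\in(0,1)$ there are $c_\eps,r_\eps>0$ with the following property. If
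$r\le r_\eps$, $t+r^2\le T$, and a path $\xi$ in $\R^d$ satisfies $\xi(t)=0$
and $|\dot\xi|\le\eps^{-2}r^{-1}$, then
\[
P\Big(|Y_s-y(t)|+|X_s-x-\xi(s)|\le\eps r\ \text{ for }t\le s\le t+r^2\Big)
\ge c_\eps .
\]
\end{lem}

\begin{proof}
Drop the drifts and evaluate the diffusion coefficients at $(s,y,x)$. This
changes $(Y,X)$ on $[t,t+r^2]$ by a process whose supremum is $O(r^2)$ in
$L^2$. So it suffices to treat the resulting Gaussian martingale, with
$\eps r/2$ in place of $\eps r$. Adding a suitable independent Gaussian
martingale turns it into a fixed multiple of a Wiener process. By Anderson's
inequality \cite{An}, this can only decrease the probability of a centered
ball, which settles the case $\xi=0$. In general, shift $B$ by
$\int\theta^{-1}(s,y,x)\dot\xi\,ds$, whose Cameron-Martin norm is at most
$\kappa^{-1/2}\eps^{-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:c11}}

The factor $Y$ does not depend on $x$, so the constants of this section do not
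involve $L$. With $Z^\pm=Z^{z\pm h}$ we have the usual estimate
\begin{equation}\label{eq:flow2}
E\sup_s|X_s^\pm-X_s|^2+E\sup_s|X_s^++X_s^--2X_s|\le C|h|^2 .
\end{equation}
Write $\delta_hu(z)=u(z+h)+u(z-h)-2u(z)$. By \eqref{eq:flow2}, $u$ is
Lipschitz in $x$ with constant $C$, and $\delta_hu\ge-C|h|^2$.

Fix $\eps>0$ and put $\varpi(r)=r^2+\eps r$. Let $\Lambda\ge0$ be the least
constant such that $\delta_hu(z)\le\Lambda\varpi(|h|)$ for all $z$ and $h$. It
is finite because $u$ is Lipschitz, and it suffices to bound it independently
of $\eps$. Since $u\ge0$,
\begin{equation}\label{eq:doubling}
u(z+h)\le2u(z)+\Lambda\varpi(|h|).
\end{equation}

\emph{Step 1.} We show that for every $\eta\in(0,1)$ there is $C_\eta$ such
that
\begin{equation}\label{eq:growth}
u(z)=0\quad\Longrightarrow\quad u(z+h)\le(C_\eta+\eta\Lambda)\varpi(|h|).
\end{equation}
By the Lipschitz bound we may assume that $r=|h|$ is small, depending on
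$\eta$. If $T-t\le r^2$, then \eqref{eq:basic} and the inequality
$\phi(\cdot+k)\le2\phi+C|k|^2$ give
\[
u(z+h)\le 2E\phi(Z_T)+Cr^2\le Cr^2 .
\]

If $T-t>r^2$, we use a coupling by change of measure, as in \cite{ATW}, and
stop it before the density becomes small. Let $\tilde Z$ start from $z$, with
the additional drift $h/r^2$ in the equation for $X$. Let $R$ be the
stochastic exponential of $-\int r^{-2}\theta^{-1}(\tilde Z_s)h\cdot dB_s$ on
$[t,t+r^2]$. Under the measure with density $R$, the process $\tilde Z$ solves
the original equation. Put
\[
\vs=\inf\{s:R_s\le1/n\}\wedge(t+r^2).
\]
By \eqref{eq:basic} under the new measure,
$Eu(\tilde Z_\vs)\le nE[R_\vs u(\tilde Z_\vs)]\le nKr^2$. The submartingale
$1/R$ has mean at most $\exp(1/\kappa)$, so $P(\vs<t+r^2)\le C/n$. By
Gronwall's inequality, $X^+_s-\tilde X_s$ differs from $(1-(s-t)/r^2)h$ by a
process whose supremum is $O(r^2)$ in $L^2$. Hence
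\[
E|X^+_\vs-\tilde X_\vs|^2\le C(n^{-1}+r^2)r^2\le\eta^2r^2
\]
for $n$ large and $r$ small. Now \eqref{eq:basic} and \eqref{eq:doubling} give
\[
u(z+h)\le Eu(Z^+_\vs)+Kr^2\le(2n+1)Kr^2+\eta\Lambda\varpi(r),
\]
which is \eqref{eq:growth}.

\emph{Step 2.} For arbitrary $z$ and $h$, let
$\vs=\tau^{z+h}\wedge\tau^{z-h}$. The martingale property for $Z^\pm$, the
supermartingale property for $Z$, and \eqref{eq:flow2} yield
\[
\delta_hu(z)\le E\big[u(Z^+_\vs)+u(Z^-_\vs)-2u(Z_\vs)\big]+C|h|^2 .
\]
The event $\{\vs=T\}$ contributes at most $C|h|^2$, by \eqref{eq:flow2}. On
$\{\vs<T\}$ one of $u(Z_\vs^\pm)$ vanishes, so the other is at most
$(C_\eta+\eta\Lambda)\varpi(|X^+_\vs-X^-_\vs|)$. Thus
$\Lambda\le C+C(C_\eta+\eta\Lambda)$. Choosing $C\eta\le\frac12$ finishes the
proof. \qed

\medskip
In particular, $Du$ is continuous in $z$ and vanishes on $\{u=0\}$. If
$\vs\le\tau^z$, then
\[
u(z+h)\ge E\Big[u(Z^{z+h}_\vs)-\int_t^\vs f(Z^{z+h}_s)ds\Big],
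\]
with equality at $h=0$. Differentiating at $h=0$, we obtain
\begin{equation}\label{eq:grad}
Du(z)=E\Big[Du(Z_\vs)DX_\vs-\int_t^\vs Df(Z_s)DX_s\,ds\Big].
\end{equation}

\section{The index and the Lipschitz graph}

In this section $z_0$ is as in Theorem \ref{thm:main}, and $T'\in(t_0,T)$ is
fixed. For $|\lambda|\le\kappa/2$ we denote by $u^\lambda$ and $m^\lambda$ the
functions associated with the cost $f+\lambda$. Then
$\{u^\lambda>0\}=\{G>\lambda\}$. The function $\lambda\mapsto u^\lambda(z)$ is
convex, and $-m^\lambda(z)$ is a subgradient of it.

For states with $t\le t'\le T'$ we have
\begin{equation}\label{eq:forward}
u(z')\le u(z)+Cm(z')|z-z'|+K(t'-t).
\end{equation}
Indeed, \eqref{eq:lip} with $\tau=\tau^{z'}$ gives
$u(\tilde z)\ge u(z')-C_0m(z')|\tilde z-z'|$ for every state $\tilde z$ with
time $t'$. Put $\tilde z=Z^z_{t'}$, take expectations and use
\eqref{eq:basic}.

\begin{lem}\label{lem:nd}
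There are an open neighborhood $\mathcal O$ of $z_0$ and $c,C,r_0>0$ such
that, for $z\in\mathcal O$ and $|\lambda|<\kappa/2$:
\begin{enumerate}
\item[\emph{(a)}] if $u^\lambda(z)>0$ and $r\le r_0$, then
$\sup_{Q_r(z)}u^\lambda\ge cr^2$;
\item[\emph{(b)}] $u^\lambda(z)\le Cm^\lambda(z)^2$;
\item[\emph{(c)}] the set $\mathcal O\cap\{G<\lambda\}$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\mathcal O$ bounded and $r_0$ small, so that $f\ge\kappa$ and $t<T'$
on $Q_{r_0}(z)$ for all $z\in\mathcal O$. In (a) and (b) we omit $\lambda$ and
use only that the cost is at least $\kappa/2$ there.

(a) Let $\vs$ be the minimum of $\tau^z$ and the first time when $|Z_s-z|=r$.
Then $E[\vs-t]>0$, and by \eqref{eq:basic}
\[
\tfrac\kappa2E[\vs-t]\le Eu(Z_\vs)\le r^{-2}E|Z_\vs-z|^2\sup_{Q_r(z)}u
\le Cr^{-2}E[\vs-t]\sup_{Q_r(z)}u .
\]

(b) Assume $u(z)>0$ and write $\tau=\tau^z$. By martingale representation,
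\[
u(Z_{s\wedge\tau})=u(z)+\int_t^{s\wedge\tau}f(Z_r)dr+\int_t^s\zeta_r\,d(W,B)_r .
\]
The process $\mu_s=E[(\tau-s)_+|\mathscr G_s]$ is a bounded continuous
supermartingale, and $\mu_s=m(Z_s)$ on $\{\tau>s\}$. For $s+h\le T'$,
inequality \eqref{eq:forward} gives
\[
\Big(\int_s^{s+h}\zeta\,d(W,B)\Big)_+\le C\mu_{s+h}|Z_{s+h}-Z_s|+Ch .
\]
Divide by $\sqrt h$, condition on $\mathscr G_s$, and let $h\downarrow0$ at a
Lebesgue point $s$ of $\zeta$ as an $L^2(\Omega)$-valued function. The left
side tends to $|\zeta_s|/\sqrt{2\pi}$ in $L^1$. The right side is at most
$C(E[\mu_{s+h}^2|\mathscr G_s])^{1/2}+C\sqrt h$. Hence $|\zeta_s|\le C\mu_s$
almost everywhere on $[t,T']$.

Let $\vs$ be the first time when $\mu_s=4m(z)$ or $|Z_s-z|=r_0$. By the
maximal inequality and \eqref{eq:basic},
$P(\vs<\tau)\le\frac14+Cm(z)$. Since $u$ is bounded on $\mathcal O$, we may
assume that $m(z)$ is so small that this is at most $\frac12$. Up to
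$\vs\wedge\tau$, the process $u(Z_s)$ has drift at least $\kappa/2$ and
volatility at most $Cm(z)$. So $\exp(-c\,u(Z_s)/m(z)^2)$ is a supermartingale
there, for a small $c>0$. As $u(Z_\tau)=0$ on $\{\tau\le\vs\}$, we get
$\exp(-c\,u(z)/m(z)^2)\ge\frac12$.

(c) Let $G(z_1)<\lambda$, and choose $\lambda_1\in(-\kappa/2,\lambda)$ with
$G(z_1)\le\lambda_1$. Suppose that $G(z)\ge\lambda$. Then $u^{\lambda'}(z)>0$
for $\lambda'<\lambda$, and (b) gives
$\frac{d}{d\lambda'}\sqrt{u^{\lambda'}(z)}\le-c$ almost everywhere on
$(\lambda_1,\lambda)$. Hence $u^{\lambda_1}(z)\ge c^2(\lambda-\lambda_1)^2$.
This is impossible near $z_1$, because $u^{\lambda_1}$ is continuous and
vanishes at $z_1$.
\end{proof}

\begin{lem}\label{lem:thick}
If the contact set is thick at $z_0$, then $0\notin\partial G(z_0)$.
\end{lem}

\begin{proof}
Write $z_j=z_0+h_j$. Passing to a subsequence, we may assume that $r_1$ is
small and $r_{j+1}\le\delta r_j/16$. Let $\lambda<0$. Since
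$u^\lambda\le u+|\lambda|m^\lambda$, Lemma \ref{lem:nd}(a) shows that
\begin{equation}\label{eq:robust}
u=0\text{ on }Q_r(z),\quad|\lambda|\sup_{Q_r(z)}m^\lambda<cr^2
\quad\Longrightarrow\quad u^\lambda(z)=0 .
\end{equation}
As $m^\lambda\le T$, for each $j$ we have $u^\lambda=0$ on
$Q_{\delta r_j/2}(z_j)$ once $|\lambda|$ is small enough.

Apply Lemma \ref{lem:tube} with $r=\delta r_j/8$ and a linear path. It shows
that a process started in $Q_{2r_{j+1}}(z_0)$ enters $Q_{\delta r_j/2}(z_j)$
before reaching distance $2r_j$ from $z_0$, with probability at least
$c_1=c_1(\delta)>0$. Fix $j$ and $n$. By the strong Markov property, for all
sufficiently small $|\lambda|$,
\[
m^\lambda\le4r_j^2+T(1-c_1)^n\quad\text{on }Q_{2r_{j+n}}(z_0).
\]
Consequently, with $\lambda_i=-2C_0r_i^2$, the supremum of $m^{\lambda_i}$
over $Q_{2r_i}(z_0)$ tends to zero as $i\to\infty$. Now \eqref{eq:robust},
with $z=z_i$ and $r=\delta r_i$, gives $G(z_i)\le-2C_0r_i^2$ for large $i$.
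Since $G(z_0)=0$, the convex function $h\mapsto G(z_0+h)+C_0|h|^2$ is not
minimal at $h=0$.
\end{proof}

\begin{lem}\label{lem:graph}
If $0\notin\partial G(z_0)$, then after a rotation there is a function $g$
such that \eqref{eq:c1} holds near $z_0$. Moreover, with $\psi=x^d-g$,
\begin{equation}\label{eq:hopf}
C^{-1}\psi_+\le D_du\le|Du|\le C\psi_+,\qquad m\le C\psi_+
\qquad\text{near }z_0 .
\end{equation}
\end{lem}

\begin{proof}
After a rotation there is $\vartheta>0$ such that
$G(z_0-se)<-3\vartheta s$ for $0<s\le s_0$. Take $s_0$ small, and in
particular $C_0s_0\le\vartheta$. By Lemma \ref{lem:nd}(c),
$G(z-s_0e)<-3\vartheta s_0$ for all $z$ near $z_0$. If such a $z$ has
$u(z)>0$, the convex function
\[
s\mapsto J(z+se,\tau^z)/m(z)+C_0s^2
\]
is positive at $0$ and at most $-2\vartheta s_0$ at $-s_0$. Its slope on
$[0,\infty)$ is therefore at least $2\vartheta$. Together with \eqref{eq:lip},
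this gives
\begin{equation}\label{eq:cone}
u(z'+se)\ge u(z)+\big(\vartheta s-C_0|z-z'|\big)m(z),\qquad0\le s\le s_0,
\end{equation}
for every $z'$ with the same time as $z$.

Since $z_0$ is a free boundary point, \eqref{eq:cone} gives $u(z_0+se)>0$ for
small $s>0$. For each such $s$, continuity and Lemma \ref{lem:nd}(c) show that
$u>0$ near $z_0+se$ and $u=0$ near $z_0-se$. By \eqref{eq:cone}, the set
$\{u>0\}$ is therefore locally of the form $\{x^d>g(t,y,\hat x)\}$. The
function $g$ is continuous at $z_0$, and it is Lipschitz in $(y,\hat x)$ with
constant $C_0/\vartheta$.

Theorem \ref{thm:c11} gives $u\le C\psi_+^2$ and $|Du|\le C\psi_+$. By
\eqref{eq:cone} and Lemma \ref{lem:nd}(b),
$D_du\ge\vartheta m\ge c\sqrt u$. Integrating in $x^d$, we get
$u\ge c\psi_+^2$, and \eqref{eq:hopf} follows.

It remains to estimate $g$ in time. Let $z,z'$ be near $z_0$, with $t\le t'$
and with the same last coordinate $x^d=\max\{g(z),g(z')\}$. If $\psi(z)=0$,
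then \eqref{eq:forward} gives
\[
c\psi(z')^2\le C\psi(z')|z-z'|+K|z-z'|^2 .
\]
If $\psi(z')=0$, then $u(\tilde z)\le C|\tilde z-z'|^2$ for all $\tilde z$
with time $t'$. This holds near $z'$ by the preceding bounds, and elsewhere by
the Lipschitz continuity of $u$. So \eqref{eq:basic} gives
\[
c\psi(z)^2\le u(z)\le Eu(Z^z_{t'})+K(t'-t)\le C|z-z'|^2 .
\]
In both cases $|g(z)-g(z')|\le C|z-z'|$.
\end{proof}

\section{The linear equation in a Lipschitz domain}

This section uses only the process $Z$. Fix $z_0$ and $r_0$ with
$t_0+r_0^2<T$, and write $Q_r=Q_r(z_0)$. Let $\psi=x^d-g(t,y,\hat x)$ be
Lipschitz on $Q_{r_0}$ with constant $M\ge1$, and let $\psi(z_0)=0$. Put
$Q_r^+=Q_r\cap\{\psi>0\}$.

\begin{thm}\label{thm:bh}
Let $v,w$ be Borel functions on $Q_{r_0}\cap\{\psi\ge0\}$ with the following
properties.
\begin{enumerate}
\item[\emph{(i)}] $|v|\le M\psi$ and $M^{-1}\psi\le w\le M\psi$.
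\item[\emph{(ii)}] If $z,z'$ have the same time, then
\[
|v(z)-v(z')|^2+|w(z)-w(z')|^2\le M|z-z'|\big(\psi(z)+\psi(z')\big).
\]
\item[\emph{(iii)}] If $z\in Q_{r_0}^+$ and $\vs$ is a stopping time such that
$Z^z_s\in Q^+_{r_0}$ for $s<\vs$, then
\[
|v(z)-Ev(Z_\vs)|+|w(z)-Ew(Z_\vs)|+E[\vs-t]\le ME\psi(Z_\vs)^2 .
\]
\end{enumerate}
Then the oscillation $\omega(r)$ of $v/w$ on $Q_r^+$ satisfies
$\omega(r)\le Cr^\alpha$. The constants $C$ and $\alpha>0$ depend only on
$M,r_0,K,L,\kappa,T$ and the dimensions.
\end{thm}

\begin{proof}
\emph{Step 1. Exit estimates.} Let $R\le\min\{r_0,(2M^3)^{-1}\}$ and
$z\in Q^+_{R/2}$. Let $\vs_R$ be the first time when $\psi(Z_s)=0$ or
$|Z_s-z_0|=R$, and let $A_R=\{|Z_{\vs_R}-z_0|=R\}$.

For $\vs\le\vs_R$ we have $E\psi(Z_\vs)^2\le M^2R\,Ew(Z_\vs)$. So (iii) gives
\begin{equation}\label{eq:w}
\tfrac23w(z)\le Ew(Z_\vs)\le2w(z),
\end{equation}
and then
\begin{equation}\label{eq:err}
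|v(z)-Ev(Z_\vs)|+|w(z)-Ew(Z_\vs)|+E[\vs-t]\le CR\,\psi(z).
\end{equation}
By \eqref{eq:basic} and Chebyshev's inequality,
\begin{equation}\label{eq:up}
P(A_R)\le C\psi(z)/R .
\end{equation}
The variable $\psi(Z_{\vs_R})$ is at most $MR$ and vanishes outside $A_R$. Its
mean is at least $c\psi(z)$ by \eqref{eq:w}. Hence there is $c_1\in(0,1)$ such
that
\begin{equation}\label{eq:low}
P\big(\psi(Z_{\vs_R})\ge c_1R\big)\ge c_1\psi(z)/R .
\end{equation}

In the next two steps we find $\eta,c_2,c_3\in(0,1)$ such that the conditions
\begin{equation}\label{eq:hyp}
\begin{gathered}
\omega(r)\le\Theta\le2M^2,\qquad r^{1/8}\le c_3\Theta,\\
\omega(R)\le2\Theta(R/r)^{1/4}\quad\text{for }r\le R\le r_0
\end{gathered}
\end{equation}
imply $\omega(\eta r)\le(1-c_2)\Theta$. The constant $c_3$ is chosen last, so
$r$ may be assumed as small as needed.

Choose $\lambda$ with $\lambda\le v/w\le\lambda+\Theta$ on $Q_r^+$. Let $h$ be
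either $v-\lambda w$ or $(\lambda+\Theta)w-v$. Then
\begin{equation}\label{eq:h}
h\ge0\ \text{ on }Q_r^+,\qquad
|h|\le3\Theta(R/r)^{1/4}w\ \text{ on }Q_R^+\quad(r\le R\le r_0).
\end{equation}

\emph{Step 2. Comparison of two states.} We claim that, for $z,z'\in Q_r^+$
with the same time,
\begin{equation}\label{eq:diff}
|h(z)-h(z')|\le C\Theta|z-z'|+Cr^{9/8}.
\end{equation}
Let $Z,Z'$ start from $z,z'$ with the same noise, and let
$\Delta=\sup_s|Z_s-Z'_s|$. Then $E\Delta^2\le C|z-z'|^2$. Take $R=\sqrt r$ and
$\vs=\vs_R\wedge\vs'_R$, where primes refer to $Z'$. By \eqref{eq:err},
\[
|h(z)-h(z')|\le E|h(Z_\vs)-h(Z'_\vs)|+Cr^{3/2}.
\]

On $A_R\cup A'_R$ we use (ii), H\"older's inequality and \eqref{eq:up}. This
event contributes at most
\[
C\sqrt R\,(E\Delta^2)^{1/4}P(A_R\cup A_R')^{3/4}
\le C\sqrt{rR}\,(r/R)^{3/4}=Cr^{9/8}.
\]

Outside this event, one of the two processes is on $\{\psi=0\}$ at time $\vs$.
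The other then has $\psi\le M\Delta$. By \eqref{eq:h},
\[
|h(Z_\vs)-h(Z'_\vs)|\le C\Theta\Delta H^{1/4},\qquad
H=1+r^{-1}\sup_{s\le\vs}\big(|Z_s-z_0|\vee|Z_s'-z_0|\big).
\]
Estimate \eqref{eq:up}, applied at the radii between $2r$ and $R$, gives
$P(H>n)\le C/n$ for all $n\ge1$. So $EH^{1/2}\le C$, and the Cauchy-Schwarz
inequality completes the proof of \eqref{eq:diff}.

\emph{Step 3. Decrease of the oscillation.} Let $\vartheta=1/(8M)$ and
\[
\bar z=(\bar t,y_0,x_0+\tfrac r2e),\qquad\bar t=t_0+\vartheta^2r^2 .
\]
Then $\psi(\bar z)\ge3r/8$. The two choices of $h$ add up to $\Theta w$, so
one of them satisfies $h(\bar z)\ge3\Theta r/(16M)$, and we fix that one. By
\eqref{eq:diff} there is a constant $\delta\in(0,\vartheta)$ such that, for
$c_3$ small,
\[
h\ge\frac{\Theta r}{8M}\quad\text{on}\quad
\mathcal V=\{z:\ t=\bar t,\ |z-\bar z|\le\delta r\}\subset Q_r^+ .
\]

Put $\eta=\delta/4$ and let $z\in Q^+_{\eta r}$. By \eqref{eq:low}, with
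probability at least $c\psi(z)/r$ the process is at time $\vs_{2\eta r}$ in a
state $z_1\in Q_{2\eta r}$ with $\psi(z_1)\ge2c_1\eta r$. From $z_1$ we apply
Lemma \ref{lem:tube} with
\[
\eps=c_1\eta/M,\qquad
\xi(s)=\frac r2\min\Big\{1,\frac{s-t_1}{\eps^2r^2}\Big\}e .
\]
On the event of that lemma, for $t_1\le s\le\bar t$ we have $|Z_s-z_0|<r$ and
\[
\psi(Z_s)\ge2c_1\eta r+|\xi(s)|-M\max\{\sqrt{s-t_1},\eps r\}>0 .
\]
Also $Z_{\bar t}\in\mathcal V$, because $\bar t-t_1\ge\eps^2r^2$ and
$2\eta+\eps\le\delta$. By the strong Markov property,
\[
P(\vs_r>\bar t,\ Z_{\bar t}\in\mathcal V)\ge c\psi(z)/r .
\]
Since $h\ge0$ on $Q_r^+$, estimate \eqref{eq:err} with
$\vs=\vs_r\wedge\bar t$ gives
\[
h(z)\ge(c\Theta-Cr)\psi(z)\ge c_2\Theta w(z),
\]
provided $c_3$ is small. Hence $\omega(\eta r)\le(1-c_2)\Theta$.

\emph{Step 4. Iteration.} Decrease $c_2$ so that
$1-c_2\ge\max\{\frac12,\eta^{1/8}\}$. Let $\rho_k=\eta^k\rho_0$ and
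$\Theta_k=2M^2(1-c_2)^k$, where $\rho_0\le r_0$ and
$\rho_0^{1/8}\le c_3\Theta_0$. Then $\rho_k^{1/8}\le c_3\Theta_k$ for all $k$,
and $\omega\le\Theta_0$ by (i). If $\omega(\rho_j)\le\Theta_j$ for $j\le k$,
then \eqref{eq:hyp} holds with $r=\rho_k$ and $\Theta=\Theta_k$, because
$\omega$ is nondecreasing. By induction, $\omega(\rho_k)\le\Theta_k$ for all
$k$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Clearly (c) implies (a), and (a) implies (b) by Lemma \ref{lem:thick}. Assume
(b). Lemma \ref{lem:graph} gives \eqref{eq:c1}. To prove \eqref{eq:c2}, we
apply Theorem \ref{thm:bh} to $v=D_iu$, $i<d$, and $w=D_du$, with center at an
arbitrary point of the graph near $z_0$. The constants $M$ and $r_0$ will be
uniform in the center.

Condition (i) is \eqref{eq:hopf}.

For (ii), let $\delta=|z-z'|$ and $\rho=\psi(z)+\psi(z')$. If $\delta\ge\rho$,
then (ii) follows from (i). Otherwise put $s=\sqrt{\delta\rho}\le\rho$. By
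\eqref{eq:lip} and \eqref{eq:hopf},
\[
|u(z+h)-u(z'+h)|\le C\delta\rho\quad\text{for }|h|\le s .
\]
By Theorem \ref{thm:c11}, the derivatives of $u$ differ from its difference
quotients of step $s$ by at most $Cs$. Hence
$|Du(z)-Du(z')|\le C(s+\delta\rho/s)=2C\sqrt{\delta\rho}$.

For (iii), note that $\vs\le\tau^z$. The martingale property gives
\[
\kappa E[\vs-t]\le Eu(Z_\vs)\le CE\psi(Z_\vs)^2,
\]
and \eqref{eq:grad} and \eqref{eq:jac} give
\[
|Du(z)-EDu(Z_\vs)|\le E|Du(Z_\vs)|^2+CE[\vs-t]\le CE\psi(Z_\vs)^2 .
\]

Thus each point $z_1$ of the graph near $z_0$ has a number $n_i(z_1)$ such
that
\begin{equation}\label{eq:ratio}
|D_iu/D_du-n_i(z_1)|\le Cr^\alpha\quad\text{on }Q_r(z_1)\cap\{\psi>0\}.
\end{equation}
Let $z_1,z_2$ be on the graph, with $t_1\le t_2$ and $r=|z_1-z_2|$. Then
$z_2+re$ belongs to both $Q_{2r}(z_1)$ and $Q_{2r}(z_2)$, so
$|n_i(z_1)-n_i(z_2)|\le Cr^\alpha$.

For fixed $(t,y)$, the level set $\{u=\eps\}$ is the graph of a $C^1$ function
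$g_\eps$, with $|g_\eps-g|\le C\sqrt\eps$ and $D_ig_\eps=-D_iu/D_du$. By
\eqref{eq:ratio}, $D_ig_\eps\to-n_i$ uniformly as $\eps\downarrow0$. Hence
$D_ig=-n_i$, and \eqref{eq:c2} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:generic}]
By Theorem \ref{thm:main}, the free boundary points at which (c) fails form a
closed subset of $\Sigma_\lambda=\{x:G=\lambda,\ 0\in\partial G\}$. If
$0\in\partial G$ at both $x$ and $x'$, semiconvexity gives
$|G(x)-G(x')|\le C_0|x-x'|^2$. Cover a ball by $Cr^{-d}$ closed cubes of side
$r$, and let $n_r(\lambda)$ be the number of them that meet $\Sigma_\lambda$.
Each cube is counted only for $\lambda$ in an interval of length $Cr^2$, so
$\int n_r\,d\lambda\le Cr^{2-d}$. By Fatou's lemma,
$\liminf_{r\to0}r^{d-2}n_r(\lambda)<\infty$ for almost every $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dir}]
Let $w=\operatorname{dist}(x,\partial\mathcal D)$. In a thin strip along the
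boundary, It\^o's formula shows that $w(X_s)$ has bounded drift and that
$w(X_s)^2$ has drift at least $\kappa/2$. This gives (iii) of Theorem
\ref{thm:bh}, where $g$ is a local graph of $\partial\mathcal D$. For large
$n$, the function $w-nw^2$ has drift at most $-1$ in a thinner strip. Using a
multiple of it as a barrier, we get $|v|\le Cw$, which is (i). Running $Z^z$
and $Z^{z'}$ until one of them leaves $\mathcal D$, we then find that $v$ is
Lipschitz in $(y,x)$. Together with (i) this gives (ii). As after
\eqref{eq:ratio}, the quotient $v/w$ has a H\"older continuous limit on the
boundary. This limit is the inner normal derivative.
\end{proof}

\section{Proof of Theorem \ref{thm:corner}}

In the example the contact set is a wedge. Strong horizontal noise makes its
tip move much faster than the vertical Wiener process, so that the two sides
of the wedge hardly interact.

Let $N$ be a large absolute constant, and let $k_0$ be large depending on $N$.
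Put
\[
t_k=\frac1{k!},\qquad T=t_{k_0},\qquad A_k=N^k,\qquad r_k=\sqrt{A_kt_k}.
\]
Let $A(s)=A_k$ on $(t_{k+1},t_k]$, and let $\gamma=\sqrt{A-1}$. The series
$\sum A_k^nt_k^\eps$ converges for all $n$ and all $\eps>0$. This proves the
assertions about $\gamma$ and about
$Y_T=\sum_k\sqrt{A_k-1}\,(W_{t_k}-W_{t_{k+1}})$.

Let $\ell$ be a smooth even convex function with $\ell(s)=|s|$ for
$|s|\ge r_{k_0}/4$. Let $\Psi=0$ on $(-\infty,0]$ and
$\Psi'(s)=1-\exp(-2s)$ for $s>0$, so that $\frac12\Psi''+\Psi'=1$ for $s>0$.
Define
\[
\varphi(x)=\Psi\big(x^2+\ell(x^1)\big).
\]
Then $u(t,y,x)=U(t,x^1+y(t),x^2)$, where
\[
U(t,x)=\sup_\tau E\big[\varphi(\Xi_T)\one_{\tau=T}-(\tau-t)\big].
\]
Here $\Xi=(\xi,\eta)$ starts from $x$ at time $t$, and its components are
independent Gaussian martingales with variance rates $A(s)$ and $1$. Below,
$\tau$ is the optimal time, $m=E[\tau-t]$, and $U_i=D_iU$.

\medskip
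\emph{Step 1. Elementary properties.} The function $U$ is continuous, convex
in $x$ and even in $x^1$. For $t>0$, Theorem \ref{thm:c11} and \eqref{eq:grad}
apply, so $DU(s,\Xi_s)$ is a martingale up to $\tau$. From $\varphi$ we
inherit $|U_1|\le U_2\le1$. We claim that
\begin{equation}\label{eq:mono}
U(t-h,x+he)\ge U(t,x),\qquad0\le h\le t .
\end{equation}
For $t=T$, note that $\Psi(\eta_s+\ell(\xi_s)-(T-s))$ has drift at least $1$
while it is positive, and stop when it vanishes. For general $t$, use this
case and dynamic programming on $[t-h,T-h]$. Since $A(s-h)\ge A(s)$, the
process on this interval is a time shift of $\Xi$ plus independent centered
noise, and Jensen's inequality gives \eqref{eq:mono}.

If $x=(0,-R)$ with $R$ large, then $\varphi(\Xi_T)\le CR^{-3}|\Xi_T-x|^4$.
Moreover,
\[
E|\Xi_\tau-x|^4\le CE\Big(\int_t^\tau A\,ds\Big)^2\le C\|A\|_{L^2}^2\,m .
\]
So $U(t,0,-R)=0$ for all $t$ when $R$ is large. The contact set at time $t$ is
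therefore $\{x^2\le g_t(x^1)\}$, with $g_t$ finite, even and $1$-Lipschitz. By
\eqref{eq:mono}, $g_{t-h}\le g_t+h$. We put $\zeta_k=g_{t_k}(0)$.

\medskip
\emph{Step 2. Nondegeneracy.} For $t\ge t_{k+1}$ and $k\ge k_0-1$ we claim
that
\begin{equation}\label{eq:nd2}
U\le16A_kU_2^2\quad\text{wherever }U_2\le\tfrac18 .
\end{equation}
Let $U(t,x)>0$ and $\rho=U_2(t,x)\in(0,\frac18]$. Until $\tau$, or until $U_2$
reaches $4\rho$, the process $U(s,\Xi_s)$ has drift $1$ and squared volatility
at most $32A_k\rho^2$. So $\exp(-U/(16A_k\rho^2))$ is a supermartingale there.
With probability at least $\frac34$, $U_2$ stays below $4\rho$ up to $\tau$.
In that case $U(\tau,\Xi_\tau)\le8\rho^2$, because $\Psi\le\frac12(\Psi')^2$
where $\Psi'\le\frac12$. Hence
$\exp(-U(t,x)/(16A_k\rho^2))\ge\frac34\exp(-\frac12)$, which gives
\eqref{eq:nd2}.

At time $t_k$, \eqref{eq:nd2} yields $D_2\sqrt U\ge(64A_{k-1})^{-1/2}$ as long
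as $0<U\le A_{k-1}/4$. Since $r_k\le1$ for $k_0$ large,
\begin{equation}\label{eq:gain}
U(t_k,x)>0\quad\Longrightarrow\quad
U(t_k,x+r_ke)\ge\frac{r_k^2}{64A_{k-1}}=\frac{Nt_k}{64}.
\end{equation}
We also have
\begin{equation}\label{eq:m}
m\le10A_kU_2\quad\text{for }t\ge t_{k+1}.
\end{equation}
This is clear if $U_2\ge\frac18$, since $T\le1$. Otherwise let $\vs$ be the
minimum of $\tau$ and the first time when $U_2=\frac18$. Then
$E[\vs-t]\le EU(\vs,\Xi_\vs)\le2A_kU_2(t,x)$ by \eqref{eq:nd2}, and
$P(\vs<\tau)\le8U_2(t,x)$.

\medskip
\emph{Step 3. The vertical displacement.} Start from $(t_{k+1},x)$, and put
\[
\mu=\frac{r_{k+1}}4,\qquad H=\sup_{s\le\tau\wedge t_k}(\eta_s-x^2).
\]
To have $H\ge R$, the process $\eta$ must rise by $R/2$ before $\tau$, and
then by another $R/2$ within time $t_k$. Thus
$P(H\ge R)\le4mR^{-2}\exp(-R^2/(8t_k))$. By \eqref{eq:m},
\begin{equation}\label{eq:tail}
P(H\ge\mu/2)+\mu^{-1}E(H-\mu/2)_+\le\eps_kU_2(t_{k+1},x),
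\end{equation}
where
\[
\eps_k=C(k+1)!\,\exp\Big(-\frac{N^{k+1}}{512(k+1)}\Big).
\]
We take $k_0$ so large that $\sum_{k\ge k_0}\eps_k\le\frac14$, and that
$r_{k+1}\le r_k\le1$ and $t_k\le r_{k+1}/8$ for $k\ge k_0$.

\medskip
\emph{Step 4. Induction.} Let $\delta_k=2\sum_{k_0\le j<k}\eps_j\le\frac12$.
We prove for all $k\ge k_0$ that
\begin{gather}
g_{t_k}(x^1)\le\zeta_k+r_k-\tfrac12|x^1|,\label{eq:wedge}\\
U_1(t_k,\cdot)\ge(1-\delta_k)U_2(t_k,\cdot)\quad\text{on }
\mathcal D_k=\{x^1>0,\ x^2\le\zeta_k-r_k/4\}.\label{eq:slope}
\end{gather}
For $k=k_0$, both follow from $g_T=-\ell$ and the form of $\varphi$. Assume
them for some $k$.

\emph{The tip descends.} By \eqref{eq:wedge} and \eqref{eq:gain}, we have
$U(t_k,x)\ge Nt_k/64$ if $|x^1|\ge8r_k$ and $x^2\ge\zeta_k-r_k$. Start at time
$t_{k+1}$ from $(0,\zeta_k-r_k)$ and wait until $t_k$. The variance of
$\xi_{t_k}$ is at least $r_k^2/2$, so this region is reached with probability
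at least an absolute constant $c_*>0$. The cost of waiting is less than $t_k$.
We fix $N>64/c_*$ and obtain
\begin{equation}\label{eq:descent}
\zeta_{k+1}\le\zeta_k-r_k .
\end{equation}

\emph{Proof of \eqref{eq:slope} for $k+1$.} Start from $(t_{k+1},x)$ with
$x\in\mathcal D_{k+1}$, and let $\vs=\tau\wedge t_k$. Suppose that $H<\mu/2$
and $U(\vs,\Xi_\vs)>0$. Then $\vs=t_k$, and for $s\le t_k$,
\[
\eta_s<\zeta_{k+1}-\mu/2\le\zeta_{k+1}-t_k\le g_s(0).
\]
Since the process avoids the contact set, $\xi$ does not vanish. So
$\Xi_{t_k}\in\mathcal D_k$, by \eqref{eq:descent}. The martingale $U_2-U_1$
lies in $[0,2]$ and vanishes on the contact set. Hence, at $(t_{k+1},x)$,
\[
U_2-U_1\le\delta_kU_2+2P(H\ge\mu/2)\le\delta_{k+1}U_2 .
\]

\emph{Proof of \eqref{eq:wedge} for $k+1$.} Let $\bar\eta=\zeta_{k+1}+2\mu$.
By \eqref{eq:descent}, $\bar\eta\le\zeta_k-r_k/2$. So the even convex function
$\chi=U(t_k,\cdot,\bar\eta)$ vanishes at $0$. Consider the one-dimensional
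problem
\[
V[\chi](s,x^1)=\sup_{s\le\vs\le t_k}
E\big[\chi(\xi_{t_k})\one_{\vs=t_k}-(\vs-s)\big],\qquad\xi_s=x^1 .
\]
Start $\Xi$ at time $t_{k+1}$ from $x=(0,\bar\eta-\mu)$, where $U>0$, and use
$\vs=\tau\wedge t_k$ in this problem. By convexity in $x^2$ and
\eqref{eq:tail},
\begin{align*}
V[\chi](t_{k+1},0)
&\ge U(t_{k+1},x)+E\big[U_2(\vs,\Xi_\vs)(\bar\eta-\eta_\vs)\big]\\
&\ge U(t_{k+1},x)+\mu\big(\tfrac12-\eps_k\big)U_2(t_{k+1},x)>0 .
\end{align*}

Let $\chi^\pm=\chi\one_{\pm x^1>0}$. We claim that $V[\chi^+](s,0)>0$ for some
$s\in[t_{k+1},t_k]$. If not, monotonicity and symmetry give $V[\chi^\pm]=0$
for $\pm x^1\le0$. The finite variation part of $V[\chi^\pm](s,\xi_s)$ is at
most $ds$, and it then vanishes while $\pm\xi_s<0$. So
$(V[\chi^+]+V[\chi^-])(s,\xi_s)-s$ is a supermartingale. This implies
$V[\chi](t_{k+1},0)=0$, a contradiction.

Fix such an $s$, and let $\rho\ge0$. By \eqref{eq:slope},
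$U(t_k,x^1+2\rho,\bar\eta-\rho)\ge\chi^+(x^1)$ for all $x^1$. Using stopping
times that depend only on $\xi$, and Jensen's inequality for $\eta$, we get
\[
U(s,2\rho,\bar\eta-\rho)\ge V[\chi^+](s,0)>0 .
\]
By \eqref{eq:mono},
$g_{t_{k+1}}(2\rho)\le\bar\eta-\rho+t_k\le\zeta_{k+1}+r_{k+1}-\rho$. This
completes the induction.

\medskip
\emph{Step 5. The limit.} The numbers $\zeta_k$ decrease to a finite limit
$\zeta$. By continuity $U(0,0,\zeta)=0$, so $g_0(0)\ge\zeta$. From
$g_0\le g_{t_k}+t_k$ and \eqref{eq:wedge} we get
$g_0(x^1)\le\zeta-\frac12|x^1|$. Hence $g_0(0)=\zeta$, and the lower bound for
$g_0$ holds because $g_0$ is $1$-Lipschitz. Finally, \eqref{eq:mono} shows
that $u(s,y,x)=0$ whenever $x^2\le\zeta-|x^1+y(s)|-s$. So the contact set is
thick at the corner. \qed

\begin{rmk}
The corner in Theorem \ref{thm:corner} is produced at a single time. For data
that are merely predictable, we do not know whether the free boundary is $C^1$
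near the points where $0\notin\partial G$, for almost every $(\omega,t)$. We
also do not know the best exponent $\alpha$ under Assumption \ref{a3}.
\end{rmk}

\begin{thebibliography}{99}\small

\bibitem{An} T.~W. Anderson, The integral of a symmetric unimodal function
over a symmetric convex set and some probability inequalities, \emph{Proc.
Amer. Math. Soc.} 6 (1955).

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and
heat kernel estimates on manifolds with curvature unbounded below, \emph{Bull.
Sci. Math.} 130 (2006).

\bibitem{AC} I. Athanasopoulos and L.~A. Caffarelli, A theorem of real
analysis and its application to free boundary problems, \emph{Comm. Pure Appl.
Math.} 38 (1985).

\bibitem{Bo} D. Bowman, Hypoelliptic regularization in the obstacle problem
for the Kolmogorov operator, arXiv:2501.14146.

\bibitem{Ca77} L.~A. Caffarelli, The regularity of free boundaries in higher
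dimensions, \emph{Acta Math.} 139 (1977).

\bibitem{Ca98} L.~A. Caffarelli, The obstacle problem revisited, \emph{J.
Fourier Anal. Appl.} 4 (1998).

\bibitem{CPS} L.~A. Caffarelli, A. Petrosyan and H. Shahgholian, Regularity of
a free boundary in parabolic potential theory, \emph{J. Amer. Math. Soc.} 17
(2004).

\bibitem{CPY} M.-H. Chang, T. Pang and J. Yong, Optimal stopping problem for
stochastic differential equations with random coefficients, \emph{SIAM J.
Control Optim.} 48 (2009).

\bibitem{DL} T. De Angelis and D. Lamberton, A probabilistic approach to
continuous differentiability of optimal stopping boundaries, arXiv:2405.16636.

\bibitem{DS} T. De Angelis and G. Stabile, On Lipschitz continuous optimal
stopping boundaries, \emph{SIAM J. Control Optim.} 57 (2019).

\bibitem{DQT} K. Du, J. Qiu and S. Tang, $L^p$ theory for super-parabolic
backward stochastic partial differential equations in the whole space,
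\emph{Appl. Math. Optim.} 65 (2012).

\bibitem{DT09} K. Du and S. Tang, On the Dirichlet problem for backward
parabolic stochastic partial differential equations in general smooth domains,
arXiv preprint, October 2009.

\bibitem{DT12} K. Du and S. Tang, Strong solution of backward stochastic
partial differential equations in $C^2$ domains, \emph{Probab. Theory Related
Fields} 154 (2012).

\bibitem{Ek} I. Ekren, Viscosity solutions of obstacle problems for fully
nonlinear path-dependent PDEs, \emph{Stochastic Process. Appl.} 127 (2017).

\bibitem{El} N. El Karoui, Les aspects probabilistes du contr\^ole
stochastique, \emph{Lecture Notes in Math.} 876, Springer, 1981.

\bibitem{EK} N. El Karoui and I. Karatzas, Dynamic allocation problems in
continuous time, \emph{Ann. Appl. Probab.} 4 (1994).

\bibitem{JKO} J. Jeon, T. Kim and J. Oh, Kolmogorov obstacle problems:
Euclidean free boundary regularity under a cone condition, arXiv:2611.09428.

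\bibitem{Kr80} N.~V. Krylov, \emph{Controlled Diffusion Processes}, Springer,
1980.

\bibitem{Kr83} N.~V. Krylov, Boundedly inhomogeneous elliptic and parabolic
equations in a domain, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 47 (1983).

\bibitem{LTY} Y. Li, S. Tang and Y. Ye, Uniform spatial Schauder estimates for
general backward stochastic partial differential equations with random
coefficients, arXiv:2611.22285.

\bibitem{Ny} K. Nystr\"om, Higher regularity of regular free boundaries for
the Kolmogorov obstacle problem, arXiv:2609.29676.

\bibitem{QW} J. Qiu and W. Wei, On the quasi-linear reflected backward
stochastic partial differential equations, \emph{J. Funct. Anal.} 267 (2014).

\bibitem{TW} S. Tang and W. Wei, On the Cauchy problem for backward stochastic
partial differential equations in H\"older spaces, \emph{Ann. Probab.} 44
(2016).

\bibitem{Wh} P. Whittle, Multi-armed bandits and the Gittins index, \emph{J.
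Roy. Statist. Soc. Ser. B} 42 (1980).

\bibitem{YT} Z. Yang and S. Tang, Dynkin game of stochastic differential
equations with random coefficients and associated backward stochastic partial
differential variational inequality, \emph{SIAM J. Control Optim.} 51 (2013).

\end{thebibliography}

\end{document}
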